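\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\qed}{\hfill$\rule{2mm}{3mm}$}
\newenvironment{proof}{\par{\noindent\bf Proof:}}{\qed\par}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}

\title{A Short Proof of the Spectral Bound for Binary Interval Consensus, up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary interval consensus is a four-state algorithm that finds the majority opinion in a connected network of $n$ nodes. Draief and Vojnovi\'c (2012) stated that each of its two phases has expected duration at most $(\log n+1)/\delta$, where $\delta$ is a Dirichlet eigenvalue of the network. Two steps of their argument are not valid as written.

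We give a short, self-contained proof of a bound of the same order, with the same $\delta$, for every connected graph and every positive voting margin. One potential function handles both phases. The expected convergence time is at most $(3\log k+2)/\delta$, where $k<n$ is twice the size of the initial minority.

This falls short of the stated theorem in the numerical constants. We lose a factor of at most $5/3$ in the first phase, $4/3$ in the second, and $3/2$ in total. The stated bound on the total time follows in full when $k\le n^{2/3}$. In general we neither prove nor refute the original constants.
\end{abstract}

\section{Introduction}

In the binary consensus problem, the nodes of a network start with opinions $0$ and $1$ and must learn, through pairwise contacts, which opinion was more common. The interval consensus algorithm of B\'en\'ezit, Thiran and Vetterli~\cite{BTV} does this without error on every connected graph, with four states per node. Suppose that a fraction $\alpha>1/2$ of the nodes start with opinion $0$. An execution then has two phases: the minority opinion disappears, and afterwards the nodes that still lean towards it are corrected.

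Let $T_1$ and $T_2$ be the durations of the phases, and let $T=T_1+T_2$. The main theorem of Draief and Vojnovi\'c~\cite[Theorem~1]{DV} asserts that
\begin{equation}\label{eq:DV}
\E(T_1)\le\frac{\log n+1}{\delta},\qquad
\E(T_2)\le\frac{\log n+1}{\delta},\qquad
\E(T)\le\frac{2(\log n+1)}{\delta},
\end{equation}
where $\delta=\delta(Q,\alpha)$ is a spectral parameter of the matrix $Q$ of contact rates. Their argument conditions on the set of nodes in state $0$, solves a linear system between successive changes of this set, and bounds a random product of matrix exponentials. Appendix~\ref{app:gap} shows that both the linear system and the bound on the exponentials fail. We therefore take a different route.

With $k=2(1-\alpha)n$, we prove
\begin{equation}\label{eq:ours}
\E(T_1)\le\frac{\frac53\log k+\frac12}{\delta},\qquad
\E(T_2)\le\frac{\frac43(\log k+1)}{\delta},\qquad
\E(T)\le\frac{3\log k+2}{\delta}.
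\end{equation}
The proof differentiates one deterministic function of the law of the process and bounds the derivative edge by edge. Within a phase it needs no stopping times, no conditioning on trajectories and no matrix products.

\paragraph{What is not proved} The bounds (\ref{eq:ours}) have the same hypotheses and the same parameter $\delta$ as (\ref{eq:DV}), and they hold for every $n$. They imply (\ref{eq:DV}) when the minority is small (Corollary~\ref{cor:exact}). For fixed $\alpha$ and large $n$ they are weaker by the factors $5/3$, $4/3$ and $3/2$, so this paper does not prove (\ref{eq:DV}) at full strength.

\paragraph{Complete graph example} If each pair of nodes is in contact at rate $1/(n-1)$, then $\delta=(2\alpha-1)n/(n-1)$. From its worst starting state, the second phase has expected duration $(1+\frac12+\dots+\frac1k)/\delta$. Thus the order $\log(k)/\delta$ is attained, and the best coefficient of $\log k$ in the bound for $T_2$ lies between $1$ and $4/3$.

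\paragraph{Outline of the Paper} Section~\ref{sec:rel} reviews earlier work and Section~\ref{sec:alg} describes the model. Section~\ref{sec:gen} states and proves the bound, Section~\ref{sec:app} evaluates it on some standard graphs, and Section~\ref{sec:conc} concludes. The appendix examines the argument of~\cite{DV} and is not used in our proof.

\section{Related Work}\label{sec:rel}

The closest work is~\cite{DV}. From it we take the division into two phases, the parameter $\delta$, and the last step of the proof, in which exponential decay of an expected number of nodes is integrated over time. We assume none of its results.

Rybicki, Solnerzik, Stietel and Vacus~\cite{RSSV} give a bound in terms of the relaxation time and the voting margin. They describe their analysis as following the approach of~\cite{DV} with different submatrices. We have not checked whether the objections in our appendix apply to their version. Corollary~\ref{cor:gap} gives an independent proof of a bound of their form in continuous time. Bounds that are polynomial in $n$ were obtained by Mertzios et al.~\cite{MNRS} and, for quantized consensus, by Shang et al.~\cite{SCHK}.

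Three other ingredients are borrowed. Viewing the states as tokens exchanged along edges is standard; see, for example,~\cite{RSSV}. Studying one particle given the positions of the others is the idea behind the work of Morris~\cite{Morris} and Oliveira~\cite{Oliveira} on the exclusion process. The inequality in case~(b) below is the Stroock--Varopoulos inequality~\cite{Stroock,Var} with exponent $4/3$. We have not seen elsewhere the potential (\ref{eq:Phi}), or the use of the symmetry (\ref{eq:sym}) to handle contacts between two minority nodes.

\section{Algorithm and Notation}\label{sec:alg}

Each node of $V=\{1,\dots,n\}$ holds a token whose state is $0$, $e_0$, $e_1$ or $1$. The state of a node is the state of its token.

\paragraph{State update rules} Two nodes in contact exchange their tokens. The tokens keep their states, with three exceptions:
\begin{enumerate}
\item when a $0$ meets a $1$, they become $e_0$ and $e_1$, respectively;
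\item an $e_0$ that meets a $1$ becomes $e_1$;
\item an $e_1$ that meets a $0$ becomes $e_0$.
\end{enumerate}
This is equivalent to the six rules listed in~\cite{DV}.

\paragraph{Temporal process of pairwise interactions} The contacts of the pairs $\{i,j\}$ form independent Poisson processes with rates $q_{i,j}=q_{j,i}\ge0$, where $q_{i,i}=0$. The pairs with positive rate form the edge set $E$ of a graph, which is assumed to be connected. We write $q_c=q_{i,j}$ for an edge $c=\{i,j\}$, and $q_i=\sum_j q_{i,j}$.

\paragraph{Two convergence phases} Initially $\alpha n$ nodes are in state $0$ and the rest are in state $1$. We assume $1/2<\alpha<1$, since for $\alpha=1$ there is nothing to prove. Put
$$
m=(2\alpha-1)n\ge1,\qquad k=n-m=2(1-\alpha)n\ge2 .
$$
At all times the number of $0$'s exceeds the number of $1$'s by $m$. Phase~1 ends when the last $1$ disappears. Phase~2 then runs until the last $e_1$ disappears.

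\paragraph{Additional notation} Writing $e$ for both $e_0$ and $e_1$ gives the \emph{reduced configuration}, an element of $\{0,e,1\}^V$. A contact on an edge $c$ turns a reduced configuration $\zeta$ into one that we denote by $c\zeta$: the two entries on $c$ are exchanged, unless they are $0$ and $1$, in which case both become $e$. For a node $x$, let $cx$ be the other endpoint of $c$ if $x\in c$, and let $cx=x$ otherwise.

Let $\Omega$ be the set of reduced configurations in which the $0$'s outnumber the $1$'s by at least $m$. It is closed under contacts. Let $\Omega_S$ consist of those $\zeta\in\Omega$ whose set of $0$'s is $S$. For $f:V\to\mathbb{R}$ put
$$
\cE(f)=\sum_{\{i,j\}\in E}q_{i,j}\,(f(i)-f(j))^2 .
$$
Norms $\|\cdot\|_r$ and inner products $\langle\cdot,\cdot\rangle$ refer to counting measure on $V$.

\section{General Bound for the Expected Convergence Time}\label{sec:gen}

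For $S\subset V$, let $Q_S$ be the matrix with diagonal entries $-q_i$ whose off-diagonal entry $(i,j)$ is $q_{i,j}$ if $i\notin S$ and $0$ if $i\in S$. As in~\cite{DV}, let $\lambda_{Q_S}$ be its largest eigenvalue and define
$$
\delta=\delta(Q,\alpha)=\min_{|S|=m}|\lambda_{Q_S}| .
$$
We use $\delta$ only through the following standard description.

\begin{lemma}\label{lem:delta}
The number $\delta$ is positive, and it is the minimum of $\cE(f)/\|f\|_2^2$ over all $f\neq0$ that vanish on at least $m$ nodes.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $T_1$ be the duration of phase~1. Let $T_2$ be the duration of phase~2, started from any configuration with no $1$'s and at least $m$ nodes in state $0$. Then, for all $t\ge0$,
\begin{equation}\label{eq:tails}
\P(T_1>t)\le\tfrac12\,k^{5/4}e^{-3\delta t/4},\qquad
\P(T_2>t)\le k\,e^{-3\delta t/4}.
\end{equation}
Consequently $T_1$, $T_2$ and the total convergence time $T$ satisfy (\ref{eq:ours}).
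\end{theorem}

The proof follows a token that has yet to be converted. For each arrangement of the other tokens we take the $\ell^{4/3}$ norm of the weights of its possible positions, and we add up these norms. The sum decreases when the token meets a $0$, and also when its position spreads out. These two effects supply all the terms of $\cE(f)$ for functions $f$ to which Lemma~\ref{lem:delta} applies.

\paragraph{Tightness of the bounds} Since $k<n$, the theorem always gives (\ref{eq:DV}) with its right-hand sides multiplied by $5/3$, $4/3$ and $3/2$. For a small minority nothing is lost.

\begin{corollary}\label{cor:exact}
The bound on $\E(T)$ in (\ref{eq:DV}) holds if $k\le n^{2/3}$. All three bounds in (\ref{eq:DV}) hold if $k\le n^{3/5}$.
\end{corollary}
\begin{proof}
For $T$ and $T_1$, substitute into (\ref{eq:ours}). For $T_2$ and $k\ge3$, use $\frac43(\log k+1)\le\frac53\log k+1$. If $k=2\le n^{3/5}$, then $n\ge4$, and $\frac43(\log2+1)<\log4+1$.
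\end{proof}

\subsection{Proof of Lemma~\ref{lem:delta}}

Let $\delta'$ be the minimum in the statement. It is positive, because on a connected graph $\cE(f)=0$ forces $f$ to be constant, and $m\ge1$.

Let $|S|=m$. The matrix $-Q_S$ is block triangular. Its block on $V\setminus S$ is symmetric, and the quadratic form of this block is $\cE$ restricted to functions vanishing on $S$. By Rayleigh's principle, the smallest eigenvalue of this block, minimized over $S$, is $\delta'$. The block on $S$ is diagonal, with entries $q_i=\cE(\mathbf 1_{\{i\}})\ge\delta'$. Hence $\delta=\delta'$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We treat the two phases together, measuring time from the start of the phase. Call a token \emph{active} if its state is $1$ (for phase~1) or $e_1$ (for phase~2). In either case no token becomes active, and an active token remains so until it first meets a $0$.

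\paragraph{Dynamics of an active token} The \emph{background} of an active token at node $x$ is the current reduced configuration with the entry at $x$ set to $e$. It belongs to $\Omega$. Suppose that an active token has background $\zeta$ and position $x$, and that a contact occurs on $c$. If $x\in c$ and $\zeta_{cx}=0$, the token stops being active. Otherwise $(\zeta,x)$ becomes $(c\zeta,cx)$. So the pair $(\zeta,x)$ is a finite Markov chain with killing, with the same rates for every active token.

Suppressing $t$ from the notation, define for $\zeta\in\Omega$ and $x\in V$
$$
p_\zeta(x)=\P(\text{at time $t$, node $x$ holds an active token with background }\zeta).
$$
This vanishes unless $\zeta_x=e$. It is the sum, over the initially active tokens, of the laws of their chains, and so it obeys the forward equation. That is, for any vectors $a_\zeta\in\mathbb R^V$,
\begin{equation}\label{eq:forward}
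\sum_{\zeta}\Big\langle \frac{d p_\zeta}{dt},a_\zeta\Big\rangle
=\sum_{c\in E}q_c\sum_{\zeta}\langle p_\zeta,\;a^c_\zeta-a_\zeta\rangle,
\end{equation}
where
$$
a^c_\zeta(x)=\begin{cases}0,&\text{if $x\in c$ and $\zeta_{cx}=0$},\\ a_{c\zeta}(cx),&\text{otherwise.}\end{cases}
$$
We also have the symmetry
\begin{equation}\label{eq:sym}
p_\zeta(i)=p_{c\zeta}(j)\qquad\text{if } c=\{i,j\},\ \zeta_i=e,\ \zeta_j=1 .
\end{equation}
Indeed, in phase~1 both sides are the probability that the reduced configuration equals $1$ at $i$ and $j$ and agrees with $\zeta$ elsewhere. In phase~2 both sides are zero.

\paragraph{The potential} Put
\begin{equation}\label{eq:Phi}
w_\zeta=\|p_\zeta\|_{4/3},\qquad \Phi(t)=\sum_{\zeta\in\Omega}w_\zeta .
\end{equation}
We shall show that $\Phi'\le-\frac34\delta\,\Phi$ for $t>0$.

If $w_\zeta>0$, let $a_\zeta(x)=(p_\zeta(x)/w_\zeta)^{1/3}$, so that $\|a_\zeta\|_4=1$. If $w_\zeta=0$, let $a_\zeta=0$. In both cases $p_\zeta(x)=w_\zeta a_\zeta(x)^3$. A transition probability of a finite continuous-time chain is either identically zero or positive for all $t>0$. Hence $w_\zeta$ is differentiable for $t>0$, with derivative $\langle dp_\zeta/dt,a_\zeta\rangle$, and (\ref{eq:forward}) gives
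$$
-\Phi'=\sum_{c\in E}q_c\sum_\zeta w_\zeta\Big(1-\sum_{x\in V}a_\zeta(x)^3a^c_\zeta(x)\Big).
$$
For $a,b\ge0$ let
$$
\psi(a,b)=\tfrac34a^4+\tfrac14b^4-a^3b=\tfrac14(a-b)^2(3a^2+2ab+b^2)\ge0 .
$$
Since $\frac34\|a_\zeta\|_4^4+\frac14\|a_\zeta^c\|_4^4\le1$, the large bracket above is at least $\sum_x\psi(a_\zeta(x),a^c_\zeta(x))$. Keeping only the two terms with $x\in c$, we obtain
\begin{equation}\label{eq:D}
-\Phi'\ge\sum_{c\in E}q_c\sum_\zeta D_c(\zeta),
\qquad D_c(\zeta)=w_\zeta\sum_{x\in c}\psi\big(a_\zeta(x),a^c_\zeta(x)\big).
\end{equation}

\paragraph{The contribution of an edge} For $|S|\ge m$ define
$$
h_\zeta(x)=\sqrt{w_\zeta}\;a_\zeta(x)^2,\qquad
f_S(x)=\Big(\sum_{\zeta\in\Omega_S}h_\zeta(x)^2\Big)^{1/2}.
$$
Then $f_S$ vanishes on $S$, and $\sum_S\|f_S\|_2^2=\Phi$. We claim that for every edge $c=\{i,j\}$,
\begin{equation}\label{eq:edge}
\sum_{\zeta\in\Omega_S}D_c(\zeta)\ge\tfrac34\,\big(f_S(i)-f_S(j)\big)^2 .
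\end{equation}

Suppose first that an endpoint, say $j$, lies in $S$. Then $f_S(j)=0$. For each $\zeta\in\Omega_S$ we have $a^c_\zeta(i)=0$, so $D_c(\zeta)\ge w_\zeta\,\psi(a_\zeta(i),0)=\frac34h_\zeta(i)^2$. Summing over $\zeta$ gives (\ref{eq:edge}).

Suppose now that $i,j\notin S$. Then $\zeta\mapsto c\zeta$ is a bijection of $\Omega_S$, and the triangle inequality in $\ell^2(\Omega_S)$ gives
$$
\big(f_S(i)-f_S(j)\big)^2\le\sum_{\zeta\in\Omega_S}\big(h_\zeta(i)-h_{c\zeta}(j)\big)^2 .
$$
It therefore suffices to show that $D_c(\zeta)\ge\frac34(h_\zeta(i)-h_{c\zeta}(j))^2$ for each $\zeta\in\Omega_S$. Write $a=a_\zeta(i)$ and $b=a_{c\zeta}(j)=a^c_\zeta(i)$. There are three cases.
\begin{enumerate}
\item[(a)] $\zeta_i=1$. Then $(c\zeta)_j=1$ as well, so $h_\zeta(i)=h_{c\zeta}(j)=0$.
\item[(b)] $\zeta_i=\zeta_j=e$. Then $c\zeta=\zeta$, so $h_\zeta(i)-h_{c\zeta}(j)=\sqrt{w_\zeta}\,(a^2-b^2)$, while
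$$
D_c(\zeta)=w_\zeta\big(\psi(a,b)+\psi(b,a)\big)=w_\zeta(a-b)^2(a^2+ab+b^2)\ge\tfrac34w_\zeta(a^2-b^2)^2 .
$$
\item[(c)] $\zeta_i=e$ and $\zeta_j=1$. By (\ref{eq:sym}), $w_\zeta a^3$ and $w_{c\zeta}b^3$ have a common value $\rho$. Thus $h_\zeta(i)=\sqrt{\rho a}$ and $h_{c\zeta}(j)=\sqrt{\rho b}$. Since $(a-b)^2\ge a(\sqrt a-\sqrt b)^2$,
$$
D_c(\zeta)\ge w_\zeta\,\psi(a,b)\ge\tfrac34w_\zeta a^2(a-b)^2\ge\tfrac34\rho\,(\sqrt a-\sqrt b)^2 .
$$
\end{enumerate}
This proves (\ref{eq:edge}). Combining (\ref{eq:D}), (\ref{eq:edge}) and Lemma~\ref{lem:delta},
$$
-\Phi'\ge\tfrac34\sum_S\cE(f_S)\ge\tfrac34\delta\sum_S\|f_S\|_2^2=\tfrac34\delta\,\Phi .
$$
As $\Phi$ is continuous at $0$, it follows that $\Phi(t)\le\Phi(0)e^{-3\delta t/4}$.

\paragraph{Duration of a phase} The probability that the phase is unfinished at time $t$ is at most the expected number of active tokens, which is $\sum_\zeta\|p_\zeta\|_1$. Each $p_\zeta$ has at most $k$ non-zero entries, so H\"older's inequality gives
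$$
\sum_\zeta\|p_\zeta\|_1\le k^{1/4}\,\Phi(t)\le k^{1/4}\,\Phi(0)\,e^{-3\delta t/4}.
$$
Phase~1 starts with $k/2$ active tokens with distinct backgrounds, so $\Phi(0)=k/2$. Phase~2 starts with at most $k$ active tokens with a common background, so $\Phi(0)\le k^{3/4}$. This proves (\ref{eq:tails}).

For $C\ge1$ and $r>0$ we have $\int_0^\infty\min(1,Ce^{-rt})\,dt=(\log C+1)/r$. Therefore
$$
\E(T_1)\le\frac{\frac53\log k+\frac43(1-\log2)}{\delta},\qquad
\E(T_2)\le\frac{\frac43(\log k+1)}{\delta},
$$
and $\frac43(1-\log 2)<\frac12$. The second bound holds for every possible configuration at time $T_1$. By the strong Markov property, $\E(T)$ is at most the sum of the two bounds, which gives (\ref{eq:ours}). \qed

\section{Application to Particular Graphs}\label{sec:app}

Let $\lambda_2$ be the spectral gap of the network, that is, the minimum of $\cE(f)/\|f\|_2^2$ over $f\ne0$ with $\sum_xf(x)=0$.

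\begin{corollary}\label{cor:gap}
We have $\delta\ge(2\alpha-1)\lambda_2$, and hence
$$
\E(T)\le\frac{3\log k+2}{(2\alpha-1)\lambda_2}.
$$
\end{corollary}
\begin{proof}
If $f$ has at most $k$ non-zero entries, then $(\sum_xf(x))^2\le k\|f\|_2^2$. Subtracting the mean of $f$ leaves $\cE(f)$ unchanged, so
$$
\cE(f)\ge\lambda_2\Big(\|f\|_2^2-\frac1n\Big(\sum_xf(x)\Big)^2\Big)\ge\frac mn\,\lambda_2\|f\|_2^2 .
$$
Now apply Lemma~\ref{lem:delta} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Complete Graph}
With rate $1/(n-1)$ on each edge, $\lambda_2=n/(n-1)$. The indicator of a set of $k$ nodes gives equality in the last proof, so $\delta=m/(n-1)$ and $\E(T)\le(3\log k+2)/(2\alpha-1)$.

Start phase~2 with $m$ nodes in state $0$ and $k$ nodes in state $e_1$. While $\ell$ tokens $e_1$ remain, one is converted at rate $\ell m/(n-1)=\ell\delta$. Hence $\E(T_2)=\sum_{\ell=1}^k1/(\ell\delta)$, as stated in the introduction.

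\subsection{Paths and Cycles}
Let every edge have rate $1$, and let $f$ have at most $k$ non-zero entries. Each node $x$ is joined to a zero of $f$ by a path of at most $k$ edges, so the Cauchy--Schwarz inequality gives $f(x)^2\le k\,\cE(f)$. Thus $\delta\ge k^{-2}$, and
$$
\E(T)\le4(1-\alpha)^2n^2\,(3\log k+2).
$$

\subsection{Star-Shaped Networks}
If each leaf is in contact with the hub at rate $1/(n-1)$, then $\lambda_2=1/(n-1)$. Corollary~\ref{cor:gap} gives $\E(T)\le(n-1)(3\log k+2)/(2\alpha-1)$.

\section{Conclusion}\label{sec:conc}

A single potential function shows that binary interval consensus converges in expected time at most $(3\log k+2)/\delta$ on every connected graph. This gives the theorem of~\cite{DV} up to a factor $3/2$ in the total time. Our loss has two sources: the decay rate we prove is $3\delta/4$ rather than $\delta$, and in phase~1 the tail bound has a prefactor of order $k^{5/4}$ rather than $k$. We know neither a complete proof of (\ref{eq:DV}) for all $\alpha$ nor a counterexample to it.

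\appendix
\section{Two Steps in the Earlier Argument}\label{app:gap}

We refer to Section~4.2 of the arXiv version of~\cite{DV}. These remarks concern the proof and do not show that (\ref{eq:DV}) is false.

\paragraph{The conditional equation} Let $y_i(t)$ be the probability that node $i$ is in state $1$, conditional on the set of nodes in state $0$ being $S$. The argument uses the equation $y'=Q_Sy$ between successive changes of that set. As $y$ vanishes on $S$, this equation implies
$$
\frac{d}{dt}\sum_{i\in V}y_i=-\sum_{i\notin S,\ j\in S}q_{i,j}\,y_i ,
$$
which is strictly negative at time $0$ by connectivity. But the conditioning fixes the number of $1$'s at $|S|-m$, so $\sum_iy_i$ is constant. The equation for unconditional means therefore does not carry over to conditional means.

\paragraph{The norm bound} The argument also uses $\|e^{tQ_S}\|\le e^{-\delta t}$ in the Euclidean operator norm. The matrix $Q_S$ is not symmetric, and this inequality can fail. Take a triangle with unit rates, $\alpha=2/3$ and $S=\{1\}$. Then
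$$
Q_S=\begin{pmatrix}-2&0&0\\1&-2&1\\1&1&-2\end{pmatrix}
$$
has eigenvalues $-1,-2,-3$, and $\delta=1$. With $\mathbf 1=(1,1,1)^T$ and small $t>0$,
$$
\|e^{tQ_S}\|\ge\tfrac13\,\mathbf 1^Te^{tQ_S}\mathbf 1=1-\tfrac23t+O(t^2)>e^{-t}.
$$
The bound does hold on vectors that vanish on $S$. This does not control the product of exponentials, because the output of one factor need not vanish on the set belonging to the next.

\end{document}
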